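\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Eulerian Tours in Linear Time Need Linear Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an unconditional time--space lower bound for writing out an Eulerian tour from read-only adjacency arrays. On multigraphs with $n$ vertices and $m\ge 2n$ edges, directed or undirected, every randomized algorithm with $S\ge\lg n$ bits of working memory needs time $\Omega(m\,(n/S)^{1/40})$. Linear time therefore requires $\Omega(n)$ bits. This shows that the recent $O(n)$-word algorithms of Ismaili Alaoui, Plump, and Wild and of Grigorescu, Ismaili Alaoui, Nakajima, Shirazi Mofrad, and Wild use optimal space up to the word length. For a class of simple $2d$-regular graphs we obtain a tight bound: the time is $\Theta(dm)$ for every memory size from $O(\lg n)$ to $n/d^{38}$ bits. The lower bounds hold for general branching programs. Since short pieces of a tour are easy to produce, the proof has to show that many such pieces cannot be kept disjoint.
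\end{abstract}

\section{Introduction}

We ask how much working memory is needed to write out an \emph{Eulerian tour} in linear time. Two recent papers show that $O(n)$ words are enough, however many edges there are: Ismaili Alaoui, Plump, and Wild~\cite{IPW} treat directed multigraphs, and Grigorescu et al.~\cite{GINSW} treat undirected ones. To our knowledge, nothing has so far excluded a linear-time algorithm with $O(1)$ words. We show that memory linear in $n$ is necessary, and that using polynomially less costs a polynomial factor in time.

\begin{theorem}[Main]\label{t:main}
There is a constant $\delta>0$ such that the following holds whenever $m\ge 2n$ and $\lg n\le S\le\delta n$. Suppose that a randomized algorithm with $S$ bits of working memory outputs an Eulerian tour, with probability at least $1/2$, of every Eulerian multigraph with $n$ vertices and $m$ edges given by read-only unsorted adjacency arrays. Then its running time is
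\[
\Omega\bigl(m\,(n/S)^{1/40}\bigr).
\]
This holds for undirected multigraphs, and for directed multigraphs given by both in- and out-arrays.
\end{theorem}

Thus time $O(m)$ requires $\Omega(n)$ bits, and $n^{1-\gamma}$ bits force time $\Omega(mn^{\gamma/40})$. The bound counts only reads of the input. It remains true if the algorithm may output any partition of the edges into circuits, one circuit after another.

\paragraph{Previous Work.}
The algorithms of~\cite{IPW,GINSW} use $O(n\lg m)$ bits in the model of Theorem~\ref{t:main}. Earlier, Hagerup, Kammer, and Laudahn~\cite{HKL} found Euler partitions in linear time with $O(n+m)$ bits, and Glazik, Schiemann, and Srivastav~\cite{GSS} produced the successor function of a tour in one streaming pass with $O(n\lg n)$ bits.

Strong lower bounds for graph traversal are known in models that restrict how an algorithm moves through the graph~\cite{EPA}. For general branching programs, the methods developed for decision problems give slightly superlinear time bounds~\cite{BSSV}. Polynomial tradeoffs for problems with long outputs, such as sorting and collision finding~\cite{BC,Bea,Din}, come from the method of Borodin and Cook; see Yu and Zhan~\cite{YZ} for a discussion and for a different argument against oblivious programs. The method cuts a computation into stages and shows that a single stage is very unlikely to produce many correct outputs. We also cut into stages, but the second step is unavailable: a stage can produce a long trail by simply following edges that it has not yet used. Closer in spirit is the work of Alekseev et al.~\cite{AGMRS} on sampling permutations, which finds collisions among the outputs of very shallow decision trees. Our trees have depth up to linear in $n$.

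\paragraph{Our Results.}
Theorem~\ref{t:main} is obtained by padding a class of simple graphs whose complexity we determine up to a constant factor. Take an oriented simple graph in which every vertex lists its $d$ out-neighbours and then its $d$ in-neighbours. Call this input \emph{aligned} if the rule ``after arriving from the $a$th in-neighbour, leave to the $a$th out-neighbour'' traces a single Eulerian tour. (Pairing edges in this way is standard in parallel algorithms~\cite{AV}.) The same arrays describe an undirected $2d$-regular graph with $m=nd$ edges.

\begin{theorem}\label{t:simple}
Let $d$ exceed a suitable absolute constant, and let $\lg n\le S\le n/d^{38}$. A randomized algorithm with $S$ bits of working memory that outputs an Eulerian tour of every aligned input with probability at least $1/2$ needs time $\Omega(dm)$, even if the tour may ignore the orientation. Time $O(dm)$ is achievable with $O(\lg n)$ bits.
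\end{theorem}

The upper bound follows the rule and scans the array of each vertex it reaches to find out where it came from. So on these inputs nothing beats one scan per edge. If each array entry carried a pointer to the other entry of its edge, $O(m)$ time and $O(\lg n)$ bits would suffice. Taking $d$ to be a large constant shows that linear time needs $\Omega(n)$ bits already on simple graphs. Table~\ref{tab} collects the bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Source}&\textbf{Setting}&\textbf{Time}&\textbf{Space (bits)}\\
\midrule
Ismaili Alaoui et al.~\cite{IPW}&Directed multigraphs&$O(m)$&$O(n\lg m)$\\
Grigorescu et al.~\cite{GINSW}&Undirected multigraphs&$O(m)$&$O(n\lg m)$\\
\midrule
\textbf{Theorem~\ref{t:main}}&Both, any $m\ge2n$&$\Omega(m(n/S)^{1/40})$&$S$\\
\textbf{Theorem~\ref{t:simple}}&Aligned simple graphs&$\Theta(dm)$&$O(\lg n)$ to $n/d^{38}$\\
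\bottomrule
\end{tabular}
\caption{Upper and lower bounds for writing out an Eulerian tour from adjacency arrays.}
\label{tab}
\end{table}

\section{Preliminaries}

\paragraph{Definitions.}
We use the directed form of the configuration model~\cite{Bol}. Each of $n$ vertices has $d$ \emph{out-cells} and $d$ \emph{in-cells}; these are the two \emph{types} of cell. Put $m=nd$. A \emph{matching} $M$ is a perfect matching between the out-cells and the in-cells, so there are $m!$ matchings. The cell matched to $c$ is its \emph{mate} $M(c)$. The edges of $M$ define a multigraph $G(M)$ on the vertices. A set of edges \emph{covers} the cells in those edges.

Cells are the positions of the adjacency arrays. The \emph{answer} to a \emph{probe} of $c$ is the vertex that holds $M(c)$. The probe does not reveal which cell of that vertex is the mate.

\paragraph{Computational Model.}
An algorithm with time $T$ and space $S$ is a probability distribution over layered branching programs of length $T$ with at most $2^S$ nodes per layer. A node reads one array entry, and each of its outgoing arcs may append any number of vertex pairs to the output. Array lengths are known for free. This includes randomized word RAMs with $S$ bits of state: fix in advance an independent random tape for each interval between two reads. Errorless algorithms with expected time $T$ are covered by stopping them at time $2T$. As in~\cite{GINSW}, an undirected loop takes one array entry.

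\paragraph{Change of Measure.}
We write $\KL(P\|Q)$ for relative entropy with natural logarithms, and use its chain rule freely. The following standard facts move estimates from a convenient law $Q$ to the law $P$ that we care about.

\begin{lemma}\label{l:transfer}
Let $P,Q$ be laws on a finite set with $\KL(P\|Q)\le\Delta$.
\begin{enumerate}
\item[(a)] If $N,K\ge0$ and $\E_Q[2^Ne^{-K}]\le1$, then $\E_PN\le2(\E_PK+\Delta)$. The hypothesis holds with $K=pL$ if $N$ counts successes in at most $L$ trials, each of conditional $Q$-probability at most $p$.
\item[(b)] If $X$ is a sum of at most $L$ martingale differences under $Q$, each conditionally confined to an interval of length $2d$, then $|\E_PX|\le d\sqrt{2L\Delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Jensen's inequality gives $\E_PZ\le\Delta+\ln\E_Qe^Z$ for every $Z$. For (a), take $Z=N\ln2-K$; for trials, $\E_Q2^N\le(1+p)^L$. For (b), take $Z=\pm\lambda X$, use Hoeffding's bound $\E_Qe^Z\le e^{\lambda^2d^2L/2}$, and optimize $\lambda>0$.
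\end{proof}

\paragraph{Aligned Inputs.}
We need only a crude count of these.

\begin{lemma}\label{l:aligned}
If $d$ is large and $n\ge d^2$, at least an $m^{-O(d^2)}$ fraction of all matchings are aligned.
\end{lemma}
\begin{proof}
Order the $m$ pairs $(v,a)\in[n]\times[d]$, and match the out-cell of each pair to the in-cell of the cyclically next pair. A matching arises from at most $m$ orders, and one that arises is aligned if its graph is simple. Let $w_1,\dots,w_m$ be the vertex sequence of an order. Its \emph{defect} is $m$ minus the number of distinct non-loop pairs $\{w_i,w_{i+1}\}$. A random order has $O(d)$ loops and $O(d^2)$ pairs of parallel edges in expectation, so half of all orders have defect $O(d^2)$.

In such an order, let $w_iw_{i+1}$ be a loop or a repeated pair. For all but $O(d^2)$ positions $p$, the vertices $w_p,w_{p+1}$ are distinct, and neither is equal or adjacent to $w_i$ or $w_{i+1}$. Reversing the stretch between the two edges replaces them by two new pairs $w_iw_p$ and $w_{i+1}w_{p+1}$, which lowers the defect. So half of all orders are within $O(d^2)$ reversals of an order of defect zero. There are at most $m^2$ possible reversals, and the claim follows.
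\end{proof}

\section{Lower Bound}

Fix a small absolute constant $\eps>0$. Let $d$ be sufficiently large in terms of $\eps$, let $n\ge d^{38}$ and $m=nd$, and put
\[
B=d^4,\qquad L=\lfloor\eps m/d^3\rfloor,\qquad\rho=d^{-24}.
\]
Then $\eps dm/2\le BL\le\eps dm$. Constants hidden in $O(\cdot)$ do not depend on $\eps$, and $o(\cdot)$ refers to $d\to\infty$.

Consider $B$ decision trees that run on the same matching $M$. Each probes at most $L$ cells, none of them twice, and outputs a list of vertex pairs. We say that $M$ is \emph{solved} if $G(M)$ is simple as an undirected graph, the lists partition its edges, and each list has at most four vertices of odd degree. Both theorems will follow from one statement.

\begin{proposition}\label{p:trees}
The trees solve at most an $\exp(-m/d^{34})$ fraction of all matchings.
\end{proposition}

Let $\cE$ be the set of solved matchings and $D=\ln(m!/|\cE|)$. Until the end of Section~\ref{s:unpred} we assume for a contradiction that $D<m/d^{34}$, and $M$ is uniform on $\cE$ unless we say otherwise. This law has relative entropy $D$ with respect to the uniform law on all matchings.

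\subsection{Overview}

A tree cannot afford to scan the arrays of most vertices it visits. So it often enters a vertex through a cell $x$ whose position it does not know, and leaves through a cell $y$ that it chooses (Section~\ref{s:turns}). We introduce an observer who is shown all but a $\rho$ fraction of the edges, together with the runs of some random trees. The observer estimates the probability that $y$ is used by a tree that never sees $x$. We bound this estimate in two incompatible ways.

In Section~\ref{s:pred} we show that it is usually near zero. Showing the observer one more tree changes the estimates very little on average. The cells at which that tree arrives behave like a random sample, so the estimates change very little there too. Yet at the pairs $(x,y)$ of that tree they drop to zero.

In Section~\ref{s:unpred} we show that it is bounded away from zero on average. Complete the observer's information twice, independently. For a cell $x$ whose edge is hidden, the two completions choose the same $y$ with probability about $1/d$ or more. The two trees involved cannot tell whether they entered through the same cell. For each such event there must therefore be about $d/\rho$ others in which they entered through different cells and still chose the same $y$.

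Several ingredients are borrowed. Conditioning on a random sample until a potential stabilizes is the pinning argument of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}. Revealing part of the input to weaken dependencies is familiar from parallel repetition~\cite{Raz}. The use of two completions was suggested by the monogamy of non-signalling correlations~\cite{MAG}.

\subsection{Turns and the Observer}\label{s:turns}

The \emph{view} $\kappa_j(M)$ of tree $j$ is the set of edges $\{c,M(c)\}$ for which $j$ probes $c$. It contains more than the tree learns, since it includes the positions of the mates. Every matching that contains $\kappa_j(M)$ gives $j$ the same view. Tree $j$ \emph{sees} the cells that its view covers. It \emph{owns} an edge of its view, and the two cells of that edge, if the endpoints form a pair in its list. In a solved matching each cell has at most one owner.

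A probe $c$ of tree $j$ is \emph{clean} if no other probe of $j$ has the same answer and $j$ never probes $M(c)$. Tree $j$ makes a \emph{turn} at vertex $v$ if
\begin{enumerate}
\item[(i)] $v$ is the answer to a clean probe $c$, and $j$ owns $c$;
\item[(ii)] $j$ probes at most $d/8$ cells at $v$; and
\item[(iii)] $j$ owns one of the cells that it probes at $v$.
\end{enumerate}
The \emph{source} of the turn is $c$, its \emph{entry} is $x=M(c)$, and its \emph{exit} $y$ is the first cell in array order that satisfies (iii). At $v$, the tree sees only the entry and the cells it probes. These definitions apply to all matchings. In a solved one, each cell is the entry of at most one turn and the exit of at most one turn.

\begin{lemma}\label{l:turns}
The expected total number of turns is at least $m-O(\eps m)$.
\end{lemma}
\begin{proof}
Fix a tree with view $\kappa$. A \emph{guess} is a pair in its list that no edge of $\kappa$ joins. Let $s$ be the number of guesses. For a uniform matching containing $\kappa$, the probability that $s$ distinct guesses are all edges is at most
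\[
(2d^2)^s/(m-|\kappa|)_s\le(4ed^2/m)^s\le2^{-s},
\]
where $(a)_s\ge(a/e)^s$ is the falling factorial and we may assume $s\le m-|\kappa|$. So for $M$ uniform on $\cE$ we have $\E2^s\le e^D$, and hence $\E s\le2D$.

Next we count unclean probes. A probe is a \emph{return} if its mate was probed earlier. It is a \emph{repeat} if it is not a return and its answer occurred earlier. The number of unclean probes is at most four times the total number of returns and repeats. In a uniform matching, given the edges of the earlier probes, a probe is a repeat with probability at most $Ld/(m-L)\le1/d$.

The mate of a return at $v$ is either a repeat or the first probe with answer $v$. There are at most as many returns of the first kind as repeats. Each vertex has at most one of the second kind, so at most $2L/d$ of these occur at vertices with more than $d/2$ probes. Finally, consider one of the first $d/2$ probes at $v$, in a uniform matching, given only the earlier answers. The unprobed cells of its type at $v$ are interchangeable, so it is a return of the second kind with probability at most $2/d$. Since such a return shows up in the answers only through a vertex name, we also condition on which earlier probes were matched to each other; this preserves the symmetry. By Lemma~\ref{l:transfer}(a), the expected number of unclean probes is $O(L/d+D)$.

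Discard from the list all guesses and all edges of unclean probes. Each remaining edge comes from a clean probe, and the answers $v$ of these probes are distinct. Discard the edge also if $v$ receives more than $d/8$ probes, has odd degree in the list, or is an endpoint of a guess. This removes at most $8L/d+4+2s$ edges. For an edge that survives, the original list has a second edge at $v$, and that edge is in the view. It was probed at $v$, because no other probe has answer $v$. So the tree turns at $v$.

The lists have $m$ edges in all, and in expectation we discarded $O(B(L/d+D+1))=O(\eps m)$.
\end{proof}

\paragraph{The Observer.}
Let $\Lambda$ contain each edge of $M$ independently with probability $\rho$. Independently, let $J_1,J_2,\dots$ be independent uniform indices of trees. Define
\[
\Pi_t=\kappa_{J_1}(M)\cup\dots\cup\kappa_{J_t}(M),\qquad Y_t=(M\setminus\Lambda)\cup\Pi_t.
\]
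The observer's information $\cF_t$ consists of $M\setminus\Lambda$, the indices $J_1,\dots,J_t$, and their views. Given $\cF_t$, the matching $M$ is uniform among the solved matchings that contain $Y_t$. An independent sample from this conditional law is a \emph{$t$-completion}. If $M'$ is a $t$-completion, then $(M',\cF_t)$ has the same law as $(M,\cF_t)$.

Had $M$ been uniform on all matchings, its conditional law would be uniform on all matchings that contain $Y_t$. The chain rule therefore gives
\begin{equation}\label{e:cond}
\E\,\KL\bigl(\text{law of a $t$-completion}\ \big\|\ \text{uniform law on matchings containing }Y_t\bigr)\le D.
\end{equation}

For each of the $4dm$ ordered pairs $(x,y)$ of cells at a common vertex, put
\[
f_t(x,y)=\Pr[\,y\text{ is owned by a tree that does not see }x\mid\cF_t\,].
\]
This is a martingale in $t$ with values in $[0,1]$, so its expected squared increments sum to at most $1$. We can thus fix, for the rest of the proof, an integer $t\in[d^3/2,d^3]$ with
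\begin{equation}\label{e:pin}
\E\sum_xW(x)\le\frac{8m}{d^2},\qquad\text{where }W(x)=\sum_y\bigl(f_{t+1}(x,y)-f_t(x,y)\bigr)^2.
\end{equation}

Write $\Pi=\Pi_t$, so that $|\Pi|\le\eps m$. A turn at $v$ is \emph{usable} if $\Pi$ does not cover its source and covers at most $d/8$ cells at $v$. Let $U(M)$ be the set of pairs (entry, exit) of usable turns. At most $2|\Pi|$ turns fail the first condition. At most $16|\Pi|/d$ vertices fail the second, and each has at most $2d$ turns. For small $\eps$, Lemma~\ref{l:turns} gives
\begin{equation}\label{e:usable}
\E|U(M)|\ge m/2,\qquad\text{and always }|U(M)|\le2m.
\end{equation}

\subsection{The Observer's Estimates Are Small}\label{s:pred}

\begin{lemma}\label{l:small}
$\E\sum_{(x,y)\in U(M)}f_t(x,y)^2=O(\eps m)$.
\end{lemma}
\begin{proof}
Let $A=J_{t+1}$. Call a probe of tree $A$ \emph{fresh} if its cell is covered neither by $\Pi$ nor by the edge of an earlier probe of $A$. A usable turn $(x,y)$ of $A$ has a fresh source. It also has $f_{t+1}(x,y)=0$, because $\cF_{t+1}$ shows that $A$ owns $y$ and sees $x$. Hence $f_t(x,y)^2\le W(x)$. As $A$ is uniform and independent of $(M,\cF_t)$, the expectation in the lemma is at most
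\[
B\cdot\E\sum_{c\text{ fresh}}W(M(c)).
\]

For a function $h$ on cells, let $\bar h(c)$ be its average over the $m-|\Pi|$ cells that have the type opposite to $c$ and are not covered by $\Pi$. Set
\[
\Phi(h)=\sum_{c\text{ fresh}}\bigl(h(M(c))-\bar h(c)\bigr).
\]
By~\eqref{e:pin}, $B\cdot\E\sum_{c\text{ fresh}}\overline W(c)\le BL\cdot16/d^2=O(\eps m)$. It remains to bound $B\cdot\E\Phi(W)$. Expanding the square, it suffices to prove, for $s,s'\in\{t,t+1\}$, that
\begin{equation}\label{e:goal}
B\,|\E\Phi(h)|=O(\eps m),\qquad\text{where }h(x)=\sum_yf_s(x,y)f_{s'}(x,y).
\end{equation}

Let $M'$ be an $s$-completion and $M''$ an $s'$-completion, sampled independently. For trees $i,j$, put $g_{ij}(x)=0$ if $\kappa_i(M')$ or $\kappa_j(M'')$ covers $x$. Otherwise let $g_{ij}(x)$ count the cells at the vertex of $x$ that are owned by $i$ in $M'$ and by $j$ in $M''$. Since owners are unique, $g=\sum_{i,j}g_{ij}$ satisfies $0\le g\le2d$ and $\E[g\mid\cF_{t+1}]=h$. The linear map $\Phi$ is determined by $\cF_{t+1}$, so
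\[
\E\Phi(h)=\sum_{i,j}\E\Phi(g_{ij}).
\]
A fresh probe is \emph{ordinary} for $(i,j)$ if neither $\kappa_i(M')$ nor $\kappa_j(M'')$ covers it. We split each $\Phi(g_{ij})$ accordingly.

\emph{Ordinary probes.}
Let $\Lambda_1=\Lambda\setminus\kappa_A(M)$, so that $Y_{t+1}=(M\setminus\Lambda_1)\cup\Pi$. Let $P$ be the joint law of $M,\Lambda,\Lambda_1,J_1,\dots,J_{t+1},M',M''$. Define $Q$ by three changes:
\begin{itemize}
\item $M$ is uniform on all matchings;
\item $\Lambda_1$ is a uniform subset of $\Lambda$, and $Y_{t+1}$ stands for $(M\setminus\Lambda_1)\cup\Pi$;
\item $M'$ and $M''$ are uniform on all matchings containing $Y_s$ and $Y_{s'}$, respectively.
\end{itemize}
By the chain rule and~\eqref{e:cond}, $\KL(P\|Q)\le3D+\rho m\ln2\le\rho m$.

Fix $i,j$ and work under $Q$. Reveal the indices, the first $t$ views, $\kappa_i(M')$, and $\kappa_j(M'')$. Then reveal the edges of the probes of $A$ one at a time. Call a cell \emph{free} if no revealed edge covers it. Apart from the indices, everything revealed says only that $M$, $M'$, or $M''$ contains certain edges. So the conditional law is invariant under type-preserving permutations of the free cells, applied to all three matchings at once. The number of free cells of each type lies between $m-|\Pi|-3L\ge m/2$ and $m-|\Pi|$.

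Suppose that the next probe $c$ is ordinary, which means that $c$ is free. Its mate is either free or one of at most $2L$ cells covered by $\kappa_i(M')\cup\kappa_j(M'')$. By symmetry, each of the latter is the mate with probability at most $2/m$. Hence each free cell of the opposite type is the mate with probability $(1+O(L/m))/(m-|\Pi|)$. Let $\mu_{ij}(c)$ be the conditional $Q$-expectation of $g_{ij}(M(c))$. Since $g_{ij}$ vanishes on the two views,
\begin{equation}\label{e:mu}
|\mu_{ij}(c)-\bar g_{ij}(c)|\le O(L/m^2)\sum_xg_{ij}(x)+O(1/m)\sum_{x\text{ seen by }A}g_{ij}(x).
\end{equation}

Now return to $P$. Summed over $i,j$, the right side of~\eqref{e:mu} is $O(dL/m)$, because $g\le2d$. These errors contribute $BL\cdot O(dL/m)=o(m)$ to~\eqref{e:goal}. By Lemma~\ref{l:transfer}(b), for each $i,j$,
\[
\Bigl|\E_P\sum_{c\text{ ordinary}}\bigl(g_{ij}(M(c))-\mu_{ij}(c)\bigr)\Bigr|\le d\sqrt{2L\rho m}.
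\]
These terms contribute at most $B^3d\sqrt{2L\rho m}=O(m/\sqrt d)$.

\emph{Other fresh probes.}
We bound the terms $g_{ij}(M(c))$ and $\bar g_{ij}(c)$ separately. If the edge $\{c,M(c)\}$ is not in $\Lambda$, it lies in both $M'$ and $M''$. A view that covers $c$ then covers $M(c)$, and $g_{ij}(M(c))=0$. So the terms of the first kind contribute at most $BL\cdot2d\rho=o(m)$.

Let $r(c),r'(c),r''(c)$ count the trees that see $c$ in $M,M',M''$. A tree owns at most $2L$ cells, so $\sum_j\sum_xg_{ij}(x)\le4dL$ for each $i$, and likewise with $i$ and $j$ exchanged. The terms of the second kind thus contribute at most
\begin{equation}\label{e:heavy}
\frac{8dL}{m}\cdot B\cdot\E\sum_{c\text{ fresh}}\bigl(r'(c)+r''(c)\bigr).
\end{equation}
Write $\sum^*$ for a sum over the cells not covered by $\Pi$. We claim that $B\cdot\E\sum_{c\text{ fresh}}r'(c)\le\E\sum^*r(c)^2$. If $s=t+1$, we may replace $M'$ by $M$ and then average over $A$. If $s=t$, averaging over $A$ gives at most $\E\sum^*r(c)r'(c)$, and Cauchy--Schwarz applies. The same holds for $r''$. Finally,
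\[
\E\sum\nolimits^*r(c)^2=\E\sum_cr(c)^2\Bigl(1-\frac{r(c)}B\Bigr)^t\le\frac Bt\,\E\sum_cr(c)\le4dBL.
\]
So~\eqref{e:heavy} is $O(d^2BL^2/m)=O(\eps^2m)$, which proves~\eqref{e:goal}.
\end{proof}

\subsection{The Observer's Estimates Are Large}\label{s:unpred}

In this subsection $M'$ and $M''$ are independent $t$-completions. A cell is \emph{live} if $Y_t$ does not cover it, and an edge of a completion is live if it is not in $Y_t$. Usable turns of $M'$ and $M''$ are defined with the same set $\Pi$.

Let $i,j$ be trees, possibly equal. Throughout, $i$ runs on $M'$ and $j$ runs on $M''$. Suppose that both make usable turns at $v$, with sources $c',c''$ and entries $x',x''$. Let $F_v$ be the set of cells at $v$ of the same type as $x'$ that are not covered by $\Pi$, not seen by $i$, and not probed by $j$. Then $|F_v|\ge d-3d/8-1\ge d/2$. We call $v$ a \emph{meeting} of $(i,j)$ if
\begin{enumerate}
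\item[(i)] the two turns have the same exit;
\item[(ii)] $j$ does not see $c'$, and $i$ does not see $c''$; and
\item[(iii)] $j$ does not probe $x'$, and $x''\in\{x'\}\cup F_v$.
\end{enumerate}
The meeting is \emph{tied} if $x''=x'$ and \emph{loose} otherwise. Let $N_{\rm tied}$ and $N_{\rm loose}$ be the numbers of such meetings, summed over all $(i,j)$.

\begin{lemma}\label{l:tied}
$\E N_{\rm tied}\ge\rho m/(20d)$.
\end{lemma}
\begin{proof}
Let $q(x,y)=\Pr[(x,y)\in U(M)\mid\cF_t]$, and consider the pairs $(x,y)$ at a common vertex with $x$ live. Their expected number is at most $4\rho dm$. Given $M$ and the indices, the entry of a usable turn is live with probability $\rho$. So by~\eqref{e:usable}, the expected sum of $q$ over these pairs is at least $\rho m/2$. By Cauchy--Schwarz, the expected sum of $q^2$ over them is at least $\rho m/(16d)$. This is the expected number of pairs $(x,y)\in U(M')\cap U(M'')$ with $x$ live.

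Each such pair gives its own tied meeting, of the owners of $x$ in $M'$ and $M''$, unless condition (ii) fails. By symmetry it is enough to show that $o(\rho m/d)$ live cells $x$, in expectation, satisfy $M'(x)\in Z_x$. Here $Z_x$ is the set of live cells of the opposite type that are seen in $M''$ by the owner of $x$ in $M''$; it is empty if there is no owner.

Fix $\cF_t$ and $M''$. Let $a$ be the number of live edges, and let $R$ be the largest number of live edges in a view of $M''$, so that $|Z_x|\le R$. Let $N$ count the live cells $x$ of one type with $M'(x)\in Z_x$. If $M'$ were uniform on all matchings containing $Y_t$, then summing over subsets of these cells would give
\[
\E2^N\le\sum_{s=0}^a\binom as\frac{R^s}{(a)_s}\le e^R.
\]
So Lemma~\ref{l:transfer}(a) and~\eqref{e:cond} give $\E N\le2(\E R+D)$ under the true law. Since $(M'',\cF_t)$ has the law of $(M,\cF_t)$, we have $\E2^R\le B(1+\rho)^L$. Therefore $\E N=O(\rho L+\lg B+D)=o(\rho m/d)$.
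\end{proof}

The next lemma exploits that a tree does not know the position of its entry.

\begin{lemma}\label{l:loose}
$\E N_{\rm tied}\le(8\rho/d)\,\E(N_{\rm tied}+N_{\rm loose})+4DB^2$.
\end{lemma}
\begin{proof}
Let $P$ be the law of $(\cF_t,M',M'')$, and let $Q$ be the law obtained when $\cE$ is replaced by the set of all matchings. The pair $(\cF_t,M')$ has relative entropy $D$, and $M''$ adds at most $D$ by~\eqref{e:cond}. So $\KL(P\|Q)\le2D$.

Work under $Q$, and condition throughout on $J_1,\dots,J_t$ and their views. Then $M'$ is a uniform matching containing $\Pi$, each edge of $M'\setminus\Pi$ is live independently with probability $\rho$, and $M''$ is obtained by rematching the live cells uniformly. Fix $i,j$, and write $\kappa'=\kappa_i(M')$ and $\kappa''=\kappa_j(M'')$.

At a meeting $v$, replace the edge $\{c'',x''\}$ of $\kappa''$ by $\{c'',z\}$, for any $z\in\{x'\}\cup F_v$. Tree $j$ probes neither $x''$ nor $z$, so the result is a view of $j$ with the same probes and answers. The set of meetings and their sets $F_v$ do not change. The only condition to check is that $j$ still sees the same sources of $i$, and this holds because $i$ probes no cell of $\{x'\}\cup F_v$. The pairs $(\kappa',\kappa'')$ thus fall into classes, each of which is a product $\prod_v(\{x'_v\}\cup F_v)$ over a fixed set of meetings. We claim that, given the class and the entries at all other meetings, a meeting $v$ is tied with probability at most $\theta=4\rho/d$.

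Let $K$ be $\kappa''$ without its edge at $c''$, and let $H$ be the event that $M'\supseteq\kappa'$ and $M''\supseteq K$. The entry $z$ has conditional probability proportional to $Q(M''(z)=c''\mid H)$. Call a cell free if $\Pi\cup\kappa'\cup K$ does not cover it. There are at least $m/2$ free cells of each type, and given $H$ the free cells of one type are interchangeable. The cell $c''$ and all cells of $F_v$ are free. Also, $K$ covers neither $c'$ nor $x'$. Let $u$ be the number of free cells of the type of $c''$.

For $z\in F_v$, the cell $M''(z)$ is either free or one of at most $L$ cells covered by $\kappa'$. By symmetry each of the latter has probability at most $2/m$. So
\[
Q(M''(z)=c''\mid H)\ge(1-2L/m)/u\ge1/(2u).
\]
On the other hand, $M''(x')$ can be free only if the edge $e=\{c',x'\}$ of $M'$ is live. So
\[
Q(M''(x')=c''\mid H)\le Q(e\text{ is live}\mid H)/u\le\rho/u.
\]
To see the last inequality, fix $M'$ and the status of all its edges other than $e$. The probability that $M''\supseteq K$ is either $0$ or $1/(a)_s$, where $a$ is the number of live edges and $s$ is the number of edges of $K$ on live cells. Since $K$ covers neither cell of $e$, making $e$ live changes neither $s$ nor which case applies, and it increases $a$. So conditioning on $H$ cannot make $e$ more likely to be live. The two displays bound the probability of a tie by $2\rho/|F_v|\le\theta$, as claimed.

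It follows that in a class with $k$ meetings, any $s$ given meetings are all tied with probability at most $\theta^s$. The number $N$ of tied ones thus satisfies $\E_Q[2^N\mid\text{class}]\le(1+\theta)^k\le e^{\theta k}$. Lemma~\ref{l:transfer}(a) gives $\E_PN\le2\theta\,\E_Pk+4D$. Now sum over $(i,j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trees}]
We have $DB^2<m/d^{26}=o(\rho m/d)$. Lemmas~\ref{l:tied} and~\ref{l:loose} therefore give
\[
\E N_{\rm loose}\ge(1-o(1))\,m/160\ge m/200.
\]
A loose meeting with exit $y$ yields a pair $(x',y)\in U(M')$ such that, in $M''$, the cell $y$ is owned by a tree that does not see $x'$. Different meetings yield different pairs, because $y$ determines $v$, $i$, and $j$. As $M'$ and $M''$ are independent given $\cF_t$,
\[
\frac m{200}\le\E\sum_{(x,y)\in U(M)}f_t(x,y)\le\Bigl(2m\cdot\E\sum_{(x,y)\in U(M)}f_t(x,y)^2\Bigr)^{1/2}=O(\sqrt\eps\,m),
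\]
using~\eqref{e:usable} and Lemma~\ref{l:small}. For sufficiently small $\eps$ this is a contradiction.
\end{proof}

\subsection{From Trees to Algorithms}

We first treat simple graphs and then pad them to any density. From here on, $\eps$ is a fixed constant.

\paragraph{Simple Graphs.}
The stages of a branching program will be our trees.

\begin{proof}[Proof of Theorem~\ref{t:simple}]
The upper bound was given in the introduction. Suppose that an algorithm makes at most $BL$ probes. By averaging, some deterministic program in its support succeeds on half of the aligned matchings. Cut this program into $B$ stages of $L$ layers. Among the successful inputs, at least a $2^{-BS}$ fraction pass through the same $B$ nodes at the beginnings of the stages. Started from these nodes, the stages are $B$ decision trees of depth at most $L$.

On those inputs each tree outputs a stretch of the tour, which has at most two vertices of odd degree. If the output is a sequence of circuits, a stretch has at most four. In both cases the inputs are solved. By Lemma~\ref{l:aligned} and $\lg n\le S\le n/d^{38}$, the solved fraction is at least
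\begin{equation}\label{e:count}
\tfrac12\,2^{-BS}m^{-O(d^2)}=\exp(-O(d^4S))\ge\exp(-O(m/d^{35})).
\end{equation}
This contradicts Proposition~\ref{p:trees} for large $d$. So the time exceeds $BL=\Omega(dm)$.
\end{proof}

\paragraph{Multigraphs of Every Density.}
We hide each array entry among loops. The loops make the entry expensive to read and give a tour no new way to move between vertices.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Now let $n,m,S$ be as in that theorem. Put
\[
d=\lfloor(n/S)^{1/40}\rfloor,\qquad n_0=\lfloor n/(2d)\rfloor,\qquad m_0=n_0d,\qquad w=\lfloor m/(4m_0)\rfloor\ge1.
\]
If $\delta$ is small, then $d$ is large and $S\le n/d^{40}\le n_0/d^{38}$. Define $B$ and $L$ from $n_0,m_0,d$.

Take a uniformly random aligned matching $M$ on $n_0$ vertices. Replace each cell by a segment of $w$ array entries. One \emph{genuine} entry, at an independent uniform position, holds the answer of the cell. The others are loops. In the directed case this is consistent, since the in-array and the out-array of a vertex receive equally many loop entries. So far there are at most $2m_0w\le m/2$ edges. Add a cycle through vertex $1$ and the remaining $n-n_0$ vertices, which has at most $n\le m/2$ edges. Then add loops at vertex $1$ until there are exactly $m$ edges. These last two additions occupy fixed array positions. The result is Eulerian, and its array lengths do not depend on the random choices.

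Let $\tau=\lfloor Lw/16\rfloor$, and suppose that the algorithm makes at most $B\tau$ reads. Cut it into $B$ stages of $\tau$ layers. Fix its random choices, the matching $M$, a stage, and a starting node for that stage. We bound the number of distinct genuine entries that the stage reads. At most $2\tau/w\le L/8$ segments receive more than $w/2$ reads. Each of the first $w/2$ reads of a segment discovers its genuine entry with conditional probability at most $2/w$. The number $N$ of such discoveries satisfies $\E2^N\le e^{L/8}$, so $\Pr[N\ge L/2]\le2^{-L/4}$.

Since $L\ge\eps d^{36}S/2$, we have $B\,2^S2^{-L/4}\le1/4$. By a union bound over stages and starting nodes, with probability at least $1/4$ the algorithm succeeds and no stage reads more than $L$ distinct genuine entries. Fix the random choices of the algorithm and the positions of the genuine entries so that this holds for a quarter of the aligned matchings.

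As before, choose the most frequent sequence of starting nodes among these inputs. Each stage becomes a decision tree on $M$: it probes a cell when the stage first reads the genuine entry of that cell, and it halts rather than make more than $L$ probes. Delete all added edges from its output. This amounts to contracting the added vertices into vertex $1$ and deleting loops, so it does not increase the number of odd-degree vertices. The trees solve the fraction of matchings in~\eqref{e:count}, with $m_0$ in place of $m$ and $1/4$ in place of $1/2$. This again contradicts Proposition~\ref{p:trees}. The time therefore exceeds
\[
B\tau=\Omega(dm_0w)=\Omega(dm)=\Omega\bigl(m(n/S)^{1/40}\bigr).\qedhere
\]
\end{proof}

\section{Conclusion}

The working memory needed to write out an Eulerian tour from adjacency arrays in linear time lies between $\Omega(n)$ and $O(n\lg m)$ bits, for directed and undirected multigraphs alike. The lower bound holds even when the output may consist of many circuits. Its cause is the need to use each edge only once when the algorithm does not know at which array position it enters a vertex.

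Three gaps remain. We have not optimized the exponent $1/40$ and do not expect it to be tight. Our dense hard instances use loops, so the case of simple graphs with $\Theta(n^2)$ edges is open. Finally, our bounds do not decide whether linear time needs $n$ words or only $O(n)$ bits.

\end{document}
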